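\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumptions}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\C{{\mathcal C}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A short proof of the non-exponential Sanov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker extended the Laplace principle form of Sanov's theorem from relative entropy to an arbitrary convex function with compact sub-level sets. We give a short, elementary proof of his theorem, including its version for semicontinuous functions and stronger topologies. The weak convergence analysis of random measures is replaced by one deterministic inequality, obtained from a finite subcover. The same proof covers the topology generated by bounded measurable functions. It also yields a rate of convergence and shows that Lacker's strong Cram\'er condition is necessary for compactness in the stronger topologies.
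\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that the non-exponential Sanov theorem of Lacker \cite{lacker} can be proved without any theory of convergence for random measures. A covering argument and a variance computation suffice. We begin by recalling the statement.

Throughout, $E$ is a Polish space and $\P(E)$ is the space of its Borel probability measures, with the weak topology. We write $\pair{f}{\nu}=\int f\,d\nu$, and $C_b(\cdot)$ for the bounded continuous functions on a space. Let $X_1,\ldots,X_n$ be the coordinates on $E^n$, and let
\[
L_n=\frac1n\sum_{k=1}^n\delta_{X_k}
\]
be their empirical measure. Given $Q\in\P(E^n)$, let $Q_k$ be a regular conditional law of $X_k$ given $X_1,\ldots,X_{k-1}$ under $Q$. Thus $Q_k$ is a random element of $\P(E)$, and $Q_1$ is the law of $X_1$.

Fix a convex function $\alpha:\P(E)\to(-\infty,\infty]$, not identically $\infty$, whose sub-level sets $\{\alpha\le c\}$, $c\in\R$, are compact. Define
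\begin{equation}\label{def:rho}
\alpha_n(Q)=\E^Q\sum_{k=1}^n\alpha(Q_k),\qquad
\rho_n(f)=\sup_{Q\,:\,\alpha_n(Q)<\infty}\big(\E^Qf-\alpha_n(Q)\big),
\end{equation}
where $f:E^n\to[-\infty,\infty]$ is Borel and bounded from above or from below.

\begin{theorem}[Lacker {\cite[Theorem 1.1]{lacker}}]\label{th:main}
Every $F\in C_b(\P(E))$ satisfies
\[
\lim_{n\to\infty}\frac1n\rho_n(nF\circ L_n)=\sup_{\nu\in\P(E)}\big(F(\nu)-\alpha(\nu)\big).
\]
\end{theorem}

When $\alpha$ is the relative entropy with respect to a fixed measure $\mu$, one has $\rho_n(f)=\log\int e^f\,d\mu^n$, and this is Sanov's theorem. Other choices lead to polynomial deviation bounds for heavy-tailed samples, to robust laws of large numbers \cite{lacker}, and to limit theorems on Wiener space \cite{blt}. Several of these applications need the stronger form \cite[Theorem 2.4]{lacker}, in which $F$ is only semicontinuous, for a topology that allows unbounded test functions. Both forms are contained in Theorem \ref{th:extended} below.

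\subsection{Doubling the variable}\label{se:idea}

The lower bound follows from the law of large numbers on taking $Q$ to be a product measure. The difficulty in the upper bound is that $F$ is evaluated at $L_n$, whereas convexity controls $\alpha$ at a different measure,
\[
S_n=\frac1n\sum_{k=1}^nQ_k .
\]
We therefore let $F$ and $\alpha$ have separate arguments. Let $c$ be any number larger than $\sup(F-\alpha)$. A finite cover of one sub-level set of $\alpha$ produces $f_1,\ldots,f_r\in C_b(E)$ such that
\begin{equation}\label{intro:doubling}
F(\mu)-\alpha(\nu)\le c+\sum_{i=1}^r|\pair{f_i}{\mu-\nu}|\qquad\text{for all }\mu,\nu\in\P(E).
\end{equation}
Each $\pair{f_i}{L_n-S_n}$ is an average of bounded martingale differences. Hence, for every $n$ and every $Q$ in \eqref{def:rho},
\begin{equation}\label{intro:chain}
\E^QF(L_n)-\frac{\alpha_n(Q)}{n}\le\E^Q\big[F(L_n)-\alpha(S_n)\big]\le c+\frac1{\sqrt n}\sum_{i=1}^r\|f_i\|_\infty .
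\end{equation}
This is the upper bound in Theorem \ref{th:main}.

The proof in \cite{lacker} follows the weak convergence method of Dupuis and Ellis \cite{dupuis-ellis}, as does Eckstein's extension to Markov chains \cite{eckstein}. From that proof we keep the choice of product measures, the measure $S_n$ with its convexity inequality, and the martingale variance bound. The rest of its upper bound argument is no longer needed. It consists of proving tightness of $(S_n,L_n)$ along nearly optimal laws, with the help of a Jensen inequality for random measures; extracting limits in distribution by Prokhorov's theorem; identifying these limits; and running a second compactness argument for $F$ unbounded from below.

The closest argument in spirit is that of Hu, Li and Li \cite{hu-li-li}. They prove Peng's law of large numbers, for Lipschitz functions of real sample means under a sublinear expectation, by comparing the sample mean directly with the average of the conditional means. Inequality \eqref{intro:doubling} is what makes such a comparison possible for a general penalty and a merely semicontinuous function of measures. It is modeled on the doubling of variables familiar from viscosity solutions \cite[Section 3]{cil}. A different route, through nonlinear semigroups, was developed by Blessing and Kupper \cite{blessing-kupper} for sample means in $\R^d$.

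\subsection{Extensions}

Because the proof never uses a metric on $\P(E)$, it applies to the topology generated by all bounded Borel functions. This extension was anticipated, without proof, in \cite[Remark 2.5]{lacker}; for relative entropy it is classical \cite[Section 6.2]{dembo-zeitouni}. Two further facts can be read off from the estimates: the converse left open at the end of \cite[Section 3.1]{lacker}, and an error bound of order $n^{-1/2}$ for Lipschitz $F$.

\subsection{Outline of the paper}

Section \ref{se:proof} states the general theorem and gives its complete proof, which uses no result of \cite{lacker}. Section \ref{se:consequences} records the two by-products.

\section{Test functions and an extension of Theorem \ref{th:main}}\label{se:proof}

\begin{assumption}
The function $\alpha$ is as in the introduction. In particular, it is weakly lower semicontinuous and attains a finite minimum at some $\nu_0\in\P(E)$. We also fix a vector space $\C$ of real-valued Borel functions on $E$ which contains $C_b(E)$ and is closed under $f\mapsto|f|$.
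\end{assumption}

\subsection{Topologies generated by test functions}

Let $\P_\C$ be the set of $\nu\in\P(E)$ under which every $f\in\C$ is integrable. Give it the coarsest topology making $\nu\mapsto\pair{f}{\nu}$ continuous for each $f\in\C$. There are three main examples.
\begin{enumerate}
\item[(a)] $\C=C_b(E)$ gives $\P(E)$ with the weak topology.
\item[(b)] Let $\psi:E\to[0,\infty)$ be continuous, and let $\C$ consist of the continuous $f$ with $f/(1+\psi)$ bounded. This gives the space $\P_\psi(E)=\{\nu:\pair{\psi}{\nu}<\infty\}$ with the $\psi$-weak topology of \cite{lacker}.
\item[(c)] The space of all bounded Borel functions gives $\P(E)$ with the $\tau$-topology.
\end{enumerate}
By a \emph{test seminorm} we mean a function of the form
\[
p(\sigma)=\sum_{i=1}^r|\pair{f_i}{\sigma}|,\qquad f_1,\ldots,f_r\in\C,
\]
on the linear span of $\P_\C$. Finite sums and positive multiples of test seminorms are test seminorms. By the definition of the topology, the sets $\{\mu\in\P_\C:p(\mu-\eta)<1\}$ are open and form a neighborhood base at $\eta\in\P_\C$.

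Since $\C\supset C_b(E)$, the function $\alpha$ is lower semicontinuous on $\P_\C$. Consequently, if its sub-level sets are pre-compact subsets of $\P_\C$, then they are compact there.

\subsection{The general theorem}

\begin{theorem}\label{th:extended}
Let $F:\P_\C\to[-\infty,\infty]$ be such that $F\circ L_n$ is Borel for each $n$, and set
\[
V=\sup\big\{F(\nu)-\alpha(\nu):\nu\in\P_\C,\ \alpha(\nu)<\infty\big\}.
\]
If $F$ is lower semicontinuous and bounded from below, then
\[
\liminf_{n\to\infty}\frac1n\rho_n(nF\circ L_n)\ge V.
\]
If $F$ is upper semicontinuous and bounded from above, and the sub-level sets of $\alpha$ are pre-compact subsets of $\P_\C$, then
\[
\limsup_{n\to\infty}\frac1n\rho_n(nF\circ L_n)\le V.
\]
\end{theorem}

In examples (a) and (b) the map $L_n:E^n\to\P_\C$ is continuous, so $F\circ L_n$ is automatically Borel when $F$ is semicontinuous. Thus (a) gives Theorem \ref{th:main}, and (b) gives exactly \cite[Theorem 2.4]{lacker}. In example (c), the measurability hypothesis is there so that $\rho_n(nF\circ L_n)$ is defined.

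\begin{proof}
\textbf{Lower bound.}
Fix $\nu\in\P_\C$ with $\alpha(\nu)<\infty$, and a real number $c<F(\nu)$. Choose a test seminorm $p$ such that $F(\mu)>c$ whenever $p(\mu-\nu)<1$. The weak law of large numbers, applied to the finitely many functions defining $p$, gives $\nu^n(p(L_n-\nu)<1)\to1$. Since $\alpha_n(\nu^n)=n\alpha(\nu)$ and $F$ is bounded from below,
\[
\liminf_{n\to\infty}\frac1n\rho_n(nF\circ L_n)\ge\liminf_{n\to\infty}\E^{\nu^n}F(L_n)-\alpha(\nu)\ge c-\alpha(\nu).
\]
Now take the supremum over $c$ and $\nu$.

\medskip
\textbf{Upper bound.}
Adding a constant to $F$ or to $\alpha$ shifts both sides equally, so we assume $F\le0$ and $\min\alpha=\alpha(\nu_0)=0$. Then both sides are nonpositive, and it suffices to bound the upper limit by $-b$ whenever $b>0$ and $V<-b$. Fix such a $b$.

\medskip
\textbf{Step 1.} \emph{There is a test seminorm $p$ such that}
\begin{equation}\label{eq:doubling}
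F(\mu)-\alpha(\nu)\le-b+p(\mu-\nu)\qquad\text{for all }\mu,\nu\in\P_\C .
\end{equation}
The left-hand side is an upper semicontinuous function of $(\mu,\nu)$, and it is less than $-b$ on the diagonal. So for each $\eta$ in the compact set $K=\{\alpha\le b\}$ there is a test seminorm $p_\eta$ such that
\begin{equation}\label{eq:local}
F(\mu)-\alpha(\nu)<-b\qquad\text{whenever } p_\eta(\mu-\eta)<2\ \text{ and }\ p_\eta(\nu-\eta)<2 .
\end{equation}
Choose a finite set $I\subset K$ such that the open sets $\{p_\eta(\cdot-\eta)<1\}$, $\eta\in I$, cover $K$, and put $p=b\sum_{\eta\in I}p_\eta$. If $\alpha(\nu)>b$ or $p(\mu-\nu)\ge b$, then \eqref{eq:doubling} holds because $F\le0\le\alpha$. Otherwise $\nu\in K$, so some $\eta\in I$ has $p_\eta(\nu-\eta)<1$. As $p_\eta(\mu-\nu)<1$ as well, \eqref{eq:local} applies.

\medskip
\textbf{Step 2.} For $Q\in\P(E^n)$ let $S_n=\frac1n\sum_{k=1}^nQ_k$. Convexity of $\alpha$ gives
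\begin{equation}\label{eq:convexity}
\E^Q\alpha(S_n)\le\alpha_n(Q)/n .
\end{equation}
In particular, $S_n\in\P_\C$ almost surely if $\alpha_n(Q)<\infty$. \emph{We claim that}
\begin{equation}\label{eq:lln}
\epsilon_n:=\sup\big\{\E^Qp(L_n-S_n):\alpha_n(Q)\le bn\big\}\longrightarrow0 .
\end{equation}
It is enough to treat $p=|\pair{f}{\cdot}|$ for a single $f\in\C$. If $f$ is bounded, the martingale differences $f(X_k)-\pair{f}{Q_k}$ are orthogonal in $L^2(Q)$ and have second moments at most $\|f\|_\infty^2$. Their average is $\pair{f}{L_n-S_n}$, so for every $Q$,
\begin{equation}\label{eq:variance}
\E^Q|\pair{f}{L_n-S_n}|\le\|f\|_\infty/\sqrt n .
\end{equation}
In examples (a) and (c), this already proves the claim.

For unbounded $f$, let $h_m=(|f|-m)^+\in\C$. The continuous functions $\nu\mapsto\pair{h_m}{\nu}$ decrease to $0$ as $m\to\infty$. By Dini's theorem, their maxima $\gamma_m$ over the compact set $\{\alpha\le1\}$ tend to $0$. If $a=\alpha(\nu)<\infty$, then $(\nu+a\nu_0)/(1+a)$ lies in that set by convexity, and therefore
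\begin{equation}\label{eq:tail}
\pair{h_m}{\nu}\le\gamma_m(1+\alpha(\nu)) .
\end{equation}
Now $f$ is the sum of a function bounded by $m$ and a function with absolute value $h_m$. Apply \eqref{eq:variance} to the first. For the second, note that $\E^Q\pair{h_m}{L_n}=\E^Q\pair{h_m}{S_n}$ by the tower property. With \eqref{eq:tail} and \eqref{eq:convexity}, this gives, whenever $\alpha_n(Q)\le bn$,
\[
\E^Q|\pair{f}{L_n-S_n}|\le\frac m{\sqrt n}+2\,\E^Q\pair{h_m}{S_n}\le\frac m{\sqrt n}+2\gamma_m(1+b).
\]
Letting $n\to\infty$ and then $m\to\infty$ proves \eqref{eq:lln}.

\medskip
\textbf{Step 3.} If $\alpha_n(Q)\le bn$, then \eqref{eq:convexity} and \eqref{eq:doubling} give
\[
\E^QF(L_n)-\frac{\alpha_n(Q)}n\le\E^Q\big[F(L_n)-\alpha(S_n)\big]\le-b+\epsilon_n .
\]
If $\alpha_n(Q)>bn$, the left-hand side is less than $-b$, because $F\le0$. Hence $\frac1n\rho_n(nF\circ L_n)\le-b+\epsilon_n$ for every $n$, and \eqref{eq:lln} finishes the proof.
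\end{proof}

\begin{remark}
The treatment of unbounded $f$ in Step 2 is the usual truncation proof of the $L^1$ law of large numbers. The use of convexity to reduce matters to the single set $\{\alpha\le1\}$ is also a known device for penalty functions; compare \cite[Section 2.1]{owari}.
\end{remark}

\section{Two consequences of the proof}\label{se:consequences}

\subsection{Necessity of the strong Cram\'er condition}

Write $\rho=\rho_1$, and let $\psi:E\to[0,\infty)$ be continuous. Lacker \cite[Proposition 3.2]{lacker} shows that the condition
\begin{equation}\label{eq:cramer}
\lim_{m\to\infty}\rho\big(\lambda\psi1_{\{\psi\ge m\}}\big)=\rho(0)\qquad\text{for all }\lambda>0
\end{equation}
makes the sub-level sets of $\alpha$ compact in $\P_\psi(E)$, and he asks whether the converse is true. Inequality \eqref{eq:tail} shows that it is.

\begin{proposition}
If the sub-level sets of $\alpha$ are pre-compact subsets of $\P_\psi(E)$, then \eqref{eq:cramer} holds.
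\end{proposition}

\begin{proof}
We may assume $\min\alpha=0$, so that $\rho(0)=0$. Use \eqref{eq:tail} in example (b) with $f=\psi$, and note that $\psi1_{\{\psi\ge2m\}}\le2h_m$. For all real $m$ large enough that $2\lambda\gamma_m\le1$, we get
\[
0\le\rho\big(\lambda\psi1_{\{\psi\ge2m\}}\big)\le\sup_{a\ge0}\big(2\lambda\gamma_m(1+a)-a\big)=2\lambda\gamma_m .
\]
The right-hand side tends to $0$.
\end{proof}

\subsection{A rate of convergence}

For Lipschitz $F$, Step 1 can be skipped and the error is explicit. Rates of the same order for finite-dimensional sample means appear in \cite{hu-li-li} for sublinear expectations and in \cite{bjkl} for convex ones.

\begin{proposition}
Let $f_1,f_2,\ldots\in C_b(E)$ satisfy $\ell:=\sum_i\|f_i\|_\infty<\infty$. Suppose $F:\P(E)\to\R$ satisfies $|F(\mu)-F(\nu)|\le\sum_i|\pair{f_i}{\mu-\nu}|$ for all $\mu,\nu$. Then, for every $n$,
\[
\Big|\frac1n\rho_n(nF\circ L_n)-\sup_{\nu\in\P(E)}\big(F(\nu)-\alpha(\nu)\big)\Big|\le\frac{\ell}{\sqrt n}.
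\]
\end{proposition}

\begin{proof}
The function $F$ is bounded and continuous, and \eqref{eq:variance} gives $\E^Q|F(L_n)-F(S_n)|\le\ell/\sqrt n$ for every $Q$. It therefore suffices to check that
\[
\sup_{Q}\Big(\E^QF(S_n)-\frac{\alpha_n(Q)}n\Big)=\sup_{\nu}\big(F(\nu)-\alpha(\nu)\big).
\]
The inequality $\le$ follows from \eqref{eq:convexity}. For $\ge$, take $Q=\nu^n$, for which $S_n=\nu$.
\end{proof}

\end{document}
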